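\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}

\newcommand\pa{\partial}
\newcommand\jj{\mathfrak{j}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathbb{H}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{tr}}
\newcommand\Dom{\operatorname{Dom}}
\newcommand\Vol{\operatorname{Vol}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}
\title[Vanishing of $L^2$ harmonic forms]
{Vanishing of $L^2$ harmonic forms\\ on irreducible hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $L^2$ harmonic forms on a complete, non-compact, irreducible
hyperk\"ahler manifold lie in the middle degree whenever finitely many
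holomorphic sections of the bundles $\cO(m)$ on its twistor space define a
proper map. No K\"ahler form is assumed to be exact and no asymptotic model for
the metric is needed. Without the twistor hypothesis we obtain the same
conclusion for harmonic forms with sufficient polynomial decay. The main tool is
a monotonicity formula for the density of a harmonic form under a change of
potential.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $M$ be a complete, connected, non-compact hyperk\"ahler manifold of real
dimension $4n.$ Say that a form on $M$ is \emph{of middle type} if it has degree
$2n$ and, for each complex structure in the hyperk\"ahler family, is primitive
and of type $(n,n).$ Hitchin \cite[Theorem 4]{Hitchin} proved that all $L^2$
harmonic forms are of middle type provided that one of the K\"ahler forms
satisfies
\begin{equation}
\omega_I=d\beta,\quad |\beta|\le C(1+r),
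\label{linear}\end{equation}
where $r$ is the distance from a base point $o.$ This is a condition both on the
periods and on the size of a primitive. It is usually checked by means of a
Killing field which rotates the complex structures, and it fails as soon as the
three K\"ahler classes are linearly independent.

Some hypothesis is needed, since the product of a K3 surface with the
Eguchi--Hanson space carries an $L^2$ harmonic $2$-form. It is natural to ask
whether products are the only obstruction. We therefore assume from now on that
$M$ is \emph{irreducible}, meaning that $TM$ has no parallel quaternionic
subbundle other than $0$ and $TM,$ and ask whether every $L^2$ harmonic form is
then of middle type.

Our first answer is in terms of the twistor space
$Z\longrightarrow\CC\mathbb{P}^1.$ A \emph{multiplet} of degree $m\ge1$ is a
holomorphic section of the pull-back of $\cO(m)$ to $Z.$ Thus it is a function
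$F(x,h)$ on $M\times\CC^2$ which is a homogeneous polynomial of degree $m$ in
$h$ and which, for $h\ne0,$ is holomorphic in $x$ for the complex structure
labelled by $[h].$ Put $|F|(x)=\sup_{|h|=1}|F(x,h)|.$

\begin{theorem}[see \S\ref{Multiplets} below]\label{Twistor}
If there are multiplets $F_1,\dots,F_l$ such that $\sum_a|F_a|$ is a proper
function on $M,$ then every $L^2$ harmonic form on $M$ is of middle type.
\end{theorem}

This applies to every tri-Hamiltonian action with proper moment map, including
toric manifolds of infinite topological type, and to the hyperk\"ahler quotients
of a vector space by a compact group at any level where the action is free.

What the proof takes from the twistor space is a bounded exhaustion. A smooth
real function $\psi$ is \emph{quaternionic plurisubharmonic}, or \emph{q-psh},
if
\begin{equation*}
\tr_\ell\nabla^2\psi\ge0\text{ for every quaternionic line }\ell\subset TM.
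\end{equation*}
For continuous functions this is read in the sense of distributions, as in
\S\ref{Positive}. Plurisubharmonicity for any one of the complex structures
implies this condition.

\begin{theorem}\label{Bounded}
If there is a smooth negative function on $M$ which tends to $0$ at infinity and
is q-psh outside a compact set, then every $L^2$ harmonic form on $M$ is of
middle type.
\end{theorem}

Both theorems come from the following inequality, which holds on every
irreducible $M$ and is the central result of the paper. It says that a harmonic
form outside the middle degree cannot concentrate where a q-psh function is
small compared with its values at infinity.

\begin{theorem}[see Proposition \ref{Well} below]\label{Inequality}
Let $\psi\ge0$ be continuous and q-psh, with
\begin{equation}
|\psi(x)-\psi(y)|\le C\big(1+d(x,y)\big).
\label{coarse}\end{equation}
Then every non-zero $L^2$ harmonic form $\alpha$ of degree other than $2n$
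satisfies
\begin{equation*}
\liminf_{x\to\infty}\psi(x)\int_M|\alpha|^2\le
\frac{n+1}2\int_M\psi\,|\alpha|^2.
\end{equation*}
\end{theorem}

When there is no bounded exhaustion, decay of the form can be used in its place.
Write $V(R)=\Vol B(o,R)$ and let
$b(x)=\lim_{R\to\infty}\big(R-d(x,\pa B(o,R))\big)$ be the Busemann function.

\begin{theorem}\label{Decay}
Let $\alpha$ be an $L^2$ harmonic form on $M$ of degree $q$ or $4n-q,$ where
$q\le2n.$ Then $\alpha$ is of middle type in each of the following cases:
\begin{itemize}
\item[i)] $\displaystyle\int_M V(1+r)^{\lfloor q/4\rfloor}|\alpha|^2<\infty;$
\item[ii)] $b\to\infty$ at infinity and
$\displaystyle\int_M r\,|\alpha|^2<\infty.$
\end{itemize}
\end{theorem}

Since $V(R)\le CR^{4n},$ case i) is a polynomial decay condition, valid in all
dimensions and with no further assumption on $M.$ We do \emph{not} answer the
question above in full. What remains open is the case of a slowly decaying form
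on a manifold with no bounded q-psh exhaustion. Such manifolds exist, for
instance the ALG and ALH gravitational instantons.

The method is to deform the holomorphic symplectic form $\Omega$ to
$\Omega+\pa\pa_J\varphi.$ The deformed metric is no longer K\"ahler, but it
retains the K\"ahler identities, and the norm of the harmonic representative of
a primitive class does not change. Below the middle degree, a fixed proportion
of this norm must leave any compact set on which $\pa\pa_J\varphi$ is large. On
the other hand we show in Proposition~\ref{Monotone} that the deformation cannot
increase the mean of $\varphi$ against the density of the representative.
Comparing these two facts gives Theorem~\ref{Inequality}.

We now place this among earlier results. Hitchin's theorem rests on the
vanishing theorem of Jost and Zuo \cite{JZ} (see also Cao and Xavier
\cite{CX}), which extends that of Gromov \cite{Gromov}. Like the theorems of
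Donnelly and Fefferman \cite{DF} and McNeal \cite{McNeal}, it requires a
controlled primitive of the K\"ahler form itself. For metrics with prescribed
asymptotics the space of harmonic forms can be computed outright, as in the work
of Hausel, Hunsicker and Mazzeo \cite{HHM}, Kottke and Rochon \cite{KR} and
Mazzeo and Zhu \cite{MZ}. We prove only vanishing, but use no such description.

Several of the ingredients are borrowed. The deformed metrics are HKT metrics,
whose Hodge theory is due to Verbitsky \cite{VerbHKT}, \cite{VerbQD}, and whose
relation to q-psh functions is due to Alesker and Verbitsky \cite{AV}. The use
of Busemann functions and of the heat flow follows the work of Wu \cite{Wu} and
of Ni and Tam \cite{NT} on non-negative bisectional curvature; for comparison
along quaternionic lines see Kong, Li and Zhou \cite{KLZ}. For forms of degree
zero the monotonicity formula reduces to the familiar concavity of the
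Monge--Amp\`ere energy, and the sign of its non-local term is of the kind found
in the Archimedean Hodge index theorem \cite{Kunnemann}. The passage from
multiplets to bounded functions is a refined Kato inequality in the sense of
\cite{CGH}.

The operators and their identities are set up in \S\ref{Operators}, and in
\S\ref{Representatives} we prove the invariance of the norm and the monotonicity
formula. Irreducibility enters in \S\ref{Psh}, where q-psh functions are made
smooth and strict. Theorems~\ref{Bounded}, \ref{Inequality} and \ref{Decay} are
proved in \S\ref{Below}. The last section deduces Theorem~\ref{Twistor} and
gives examples.

\section{Operators}\label{Operators}

\subsection{Quaternionic Dolbeault complex}

Fix the complex structures $I,$ $J,$ $K$ and let $E=\Lambda^{1,0}_I.$ The map
$\jj\theta=J\bar\theta$ is a parallel antilinear isometry of $E$ with
$\jj^2=-1;$ we extend it multiplicatively to $\Lambda^*E.$ Let $W$ be a
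\emph{hyperholomorphic} bundle, that is, a Hermitian bundle with a unitary
connection whose curvature has type $(1,1)$ for $I,$ $J$ and $K.$ The bundles
$\Lambda^{0,p}_I$ with the Levi-Civita connection are examples.

If $e_c$ is a real orthonormal frame and $\theta^c$ is the $(1,0)$ part of the
dual coframe, define on sections of $\Lambda^*E\otimes W$
\begin{equation*}
\pa=\sum_c\theta^c\wedge\nabla_{e_c},\qquad
\pa_J=\sum_c\jj\theta^c\wedge\nabla_{e_c}.
\end{equation*}
These satisfy
\begin{equation}
\pa^2=\pa_J^2=\pa\pa_J+\pa_J\pa=0,
\label{bicomplex}\end{equation}
see \cite[\S3.2]{VerbQD}, where the conjugate complex is used. The
\emph{degree} of a section always refers to the factor $\Lambda^*E.$ The
sesquilinear pairing
$\{a\otimes w,a'\otimes w'\}=\langle w,w'\rangle\,a\wedge\jj a'$ is parallel, so
for $u$ of degree $j$
\begin{equation}
\begin{aligned}
\pa\{u,v\}&=\{\pa u,v\}-(-1)^j\{u,\pa_Jv\},\\
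\pa_J\{u,v\}&=\{\pa_Ju,v\}+(-1)^j\{u,\pa v\}.
\end{aligned}
\label{Leibniz}\end{equation}

\subsection{Positive forms}\label{Positive}

A form $\eta\in\Lambda^2E$ is \emph{real} if $\jj\eta=\eta.$ By the spectral
theorem for quaternionic Hermitian matrices there is then a unitary basis
$\theta_1,\jj\theta_1,\dots,\theta_n,\jj\theta_n$ in which
\begin{equation*}
\eta=\sum_i\lambda_i\,\theta_i\wedge\jj\theta_i,\qquad\lambda_i\in\mathbb{R}.
\end{equation*}
We write $\eta\ge0$ or $\eta>0$ according to the signs of these eigenvalues. The
non-negative forms make up a parallel, self-dual cone. The form $\Omega$ with
all $\lambda_i=1$ is parallel and is a constant multiple of the holomorphic
symplectic form.

The linear map $A\mapsto\sum A_{cd}\,\theta^c\wedge\jj\theta^d$ on real
symmetric tensors sends $\xi\otimes\xi$ to $\xi^{1,0}\wedge\jj\xi^{1,0},$ which
is unchanged when $\xi$ is replaced by $I\xi,$ $J\xi$ or $K\xi.$ So the map
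factors through the average of $A$ over $1,I,J,K,$ and it identifies the
invariant symmetric tensors with the real forms, preserving positivity. Applied
to $A=\nabla^2\psi$ it gives $\pa\pa_J\psi.$ Hence $\psi$ is q-psh if and only
if $\pa\pa_J\psi\ge0,$ and the eigenvalues of $\pa\pa_J\psi$ sum to
$\frac12\Delta\psi,$ where $\Delta=-\nabla^*\nabla.$ A continuous function is
called q-psh if the distribution $\pa\pa_J\psi$ pairs non-negatively with all
smooth, compactly supported $T\ge0.$

Now let $\omega>0$ be a smooth real form with $\pa\omega=0,$ and hence
$\pa_J\omega=0.$ Give $E$ the Hermitian metric for which $\theta_i,\jj\theta_i$
are orthonormal whenever $\omega=\sum\theta_i\wedge\jj\theta_i.$ For $\Theta$ of
degree $2n$ set $\int\Theta=\int_M(n!\,\Theta/\Omega^n)\,dv,$ with $dv$ the
hyperk\"ahler volume, and put
\begin{equation*}
(u,v)_\omega=\int\langle u,v\rangle_\omega\frac{\omega^n}{n!}
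=\int_M\langle u,v\rangle_\omega\,dv_\omega,\qquad
dv_\omega=\frac{\omega^n}{\Omega^n}\,dv.
\end{equation*}
The factor $\omega^n/\Omega^n$ occurs to the first power, so $dv_\omega$ is not
the Riemannian volume of the deformed metric. Since $\Omega^n$ is parallel,
$\int\pa\Xi=\int\pa_J\Xi=0$ for compactly supported $\Xi.$

We record how these norms depend on $\omega.$ Suppose that
$\omega=\sum\theta_i\wedge\jj\theta_i$ and
$\eta=\sum\nu_i\,\theta_i\wedge\jj\theta_i$ at a point. Let $u$ be a monomial
containing $N_i\in\{0,1,2\}$ of the factors $\theta_i,$ $\jj\theta_i.$ As long
as $\omega+\tau\eta>0$ the monomials remain orthogonal and
\begin{equation}
|u|^2_{\omega+\tau\eta}\,dv_{\omega+\tau\eta}
=\prod_i(1+\tau\nu_i)^{1-N_i}\,|u|_\omega^2\,dv_\omega.
\label{weights}\end{equation}
Let $L=\omega\wedge$ and let $\Lambda$ be its adjoint. The derivative of
\eqref{weights} at $\tau=0$ is given by the self-adjoint endomorphism
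\begin{equation}
H_\eta=[\Lambda,\eta\wedge]=\sum_i\nu_i(1-N_i).
\label{defH}\end{equation}
In particular $[\Lambda,L]=n-j$ in degree $j,$ so there is a Lefschetz
decomposition. A form $u$ of degree $j\le n$ is \emph{primitive} if
$\Lambda u=0,$ or equivalently $L^{n-j+1}u=0.$

\subsection{K\"ahler identities}

If $u,$ $v$ have degree $j\le n$ and $v$ is primitive then
\begin{equation}
\{u,v\}\wedge\frac{\omega^{n-j}}{(n-j)!}
=\eps_j\langle u,v\rangle_\omega\frac{\omega^n}{n!},\qquad
\eps_j=(-1)^{j(j-1)/2}.
\label{HR}\end{equation}
Indeed both sides vanish for $u$ in the range of $L.$ The primitive part of
$\Lambda^jE$ is an irreducible representation of $\operatorname{Sp}(n),$ so it
remains only to check the case $u=v=\theta_1\wedge\dots\wedge\theta_j,$ which is
immediate.

The next lemma is a form of the identities of \cite{VerbHKT}. We include the
proof since the choice of measure matters.

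\begin{lemma}\label{Kahler}
With adjoints taken for $(\ ,\ )_\omega,$
\begin{equation}
[\Lambda,\pa]=-\pa_J^*,\qquad[\Lambda,\pa_J]=\pa^*.
\label{KI}\end{equation}
Consequently $\pa\pa_J^*+\pa_J^*\pa=0,$ and the elliptic operator
\begin{equation*}
\square=\pa\pa^*+\pa^*\pa=\pa_J\pa_J^*+\pa_J^*\pa_J
\end{equation*}
commutes with $\pa,$ $\pa_J,$ $L$ and their adjoints.
\end{lemma}

\begin{proof}
Let $u$ and $a$ be primitive and compactly supported, of degrees $j$ and $j+1,$
and put $k=n-j\ge1.$ Since $L^k\pa_Ja=0,$ we have $\pa_Ja=c_0+Lc_1$ with $c_0,$
$c_1$ primitive. Then $L^{k-1}c_0=0$ and $\Lambda\pa_Ja=kc_1.$ By \eqref{HR},
\eqref{Leibniz} and $\eps_{j+1}=(-1)^j\eps_j,$
\begin{equation*}
(\pa u,a)_\omega
=\eps_j\int\{u,\pa_Ja\}\wedge\frac{\omega^{k-1}}{(k-1)!}
=k(u,c_1)_\omega=(u,\Lambda\pa_Ja)_\omega.
\end{equation*}
As $\pa^*$ commutes with $\Lambda,$ the form $\pa^*a$ is primitive. This
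computation and its analogue for $\pa_J$ therefore give
\begin{equation}
\pa^*a=\Lambda\pa_Ja,\qquad\pa_J^*a=-\Lambda\pa a
\qquad\text{for primitive }a.
\label{onprim}\end{equation}

Under the adjoint action of the $\mathfrak{sl}_2$ generated by $L$ and
$\Lambda,$ which is locally finite, $\pa^*$ is a lowest weight vector of weight
$-1.$ Hence $A=[L,\pa^*]-\pa_J$ commutes with $L,$ and
$[\Lambda,A]=\pa^*-[\Lambda,\pa_J].$ If $u$ is primitive then $Au$ is primitive
by the first identity in \eqref{onprim}. By the second,
\begin{equation*}
(Au,a)_\omega=-(u,\Lambda\pa a+\pa_J^*a)_\omega=0
\end{equation*}
for all primitive $a.$ So $A$ vanishes on primitive forms, and hence
identically. Now \eqref{KI} is the pair of equations $A^*=0$ and
$[\Lambda,A]=0.$ The other assertions follow from \eqref{KI} and
\eqref{bicomplex} by the Jacobi identity.
\end{proof}

\section{Harmonic representatives}\label{Representatives}

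\subsection{Hodge decomposition}

Call a smooth real function $\varphi$ \emph{admissible} if $d\varphi$ and
$\pa\pa_J\varphi$ are bounded and
\begin{equation*}
\omega_\varphi=\Omega+\pa\pa_J\varphi\ge c\,\Omega\text{ for some }c>0.
\end{equation*}
The norm defined by $\omega_\varphi$ is then equivalent to the hyperk\"ahler
one. So the space $L^2$ does not depend on $\varphi,$ and neither do its closed
subspaces
\begin{equation*}
B=\overline{\pa C_c^\infty},\qquad B_J=\overline{\pa_JC_c^\infty}.
\end{equation*}
We use the subscript $\varphi$ in place of $\omega_\varphi,$ and no subscript
when $\varphi=0.$

The operators of Lemma~\ref{Kahler} have bounded symbols and $M$ is complete.
Hence each first order operator has a unique closed extension, and all powers of
$\square$ are essentially self-adjoint on $C_c^\infty$ \cite{Chernoff}. The
domain of $\square^{1/2}$ consists of the $u\in L^2$ with
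$\pa u,\pa^*u\in L^2,$ it has $C_c^\infty$ as a core, and on it
\begin{equation}
\|\square^{1/2}u\|_\varphi^2=\|\pa u\|_\varphi^2+\|\pa^*u\|_\varphi^2
=\|\pa_Ju\|_\varphi^2+\|\pa_J^*u\|_\varphi^2.
\label{energy}\end{equation}
If $\cH_\varphi$ is the $L^2$ null space of $\square,$ there are orthogonal
decompositions
\begin{equation}
\ker\pa=\cH_\varphi\oplus B,\qquad\ker\pa_J=\cH_\varphi\oplus B_J.
\label{Hodge}\end{equation}

\begin{lemma}\label{Projections}
The orthogonal projections $\Pi$ and $\Pi_J$ onto $B$ and $B_J$ commute with
each other and with $\square.$ For $u,v\in\Dom\square^{1/2},$
\begin{equation}
(\pa^*u,\pa^*v)_\varphi-(\pa_Ju,\pa_Jv)_\varphi
=\big((\Pi+\Pi_J-1)\square^{1/2}u,\square^{1/2}v\big)_\varphi.
\label{difference}\end{equation}
\end{lemma}

\begin{proof}
By \eqref{energy}, the operators $\pa,$ $\pa_J$ and their adjoints preserve
$\bigcap_m\Dom\square^m.$ They commute there with $\square,$ hence with its
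resolvent and its spectral projections. It follows that
$a=\pa\,\square^{-1/2}$ and $a_J=\pa_J\square^{-1/2}$ extend to bounded
operators on $\cH_\varphi^\perp.$ By Lemma~\ref{Kahler} they have square zero,
satisfy $aa^*+a^*a=a_Ja_J^*+a_J^*a_J=1,$ and $a,$ $a^*$ anticommute with $a_J,$
$a_J^*.$ Thus $\Pi=aa^*$ and $\Pi_J=a_Ja_J^*$ commute, and \eqref{difference} is
the identity $aa^*-a_J^*a_J=\Pi+\Pi_J-1.$
\end{proof}

\subsection{Invariance of the norm}

Fix a primitive $s\in\cH_0$ of degree $j\le n$ and put $k=n-j.$ For admissible
$\varphi$ let $s_\varphi$ be the element of $\cH_\varphi$ with
$s_\varphi-s\in B,$ and define the measure
\begin{equation*}
\mu_\varphi=|s_\varphi|^2_\varphi\,dv_\varphi.
\end{equation*}

\begin{proposition}\label{Invariance}
The form $s_\varphi$ is primitive for $\omega_\varphi,$ the difference
$s_\varphi-s$ lies in $B\cap B_J,$ and
\begin{equation}
\mu_\varphi(M)=\|s\|^2=\frac{\eps_j}{k!}\int\{s_\varphi,\Omega^k\wedge s\}.
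\label{mass}\end{equation}
\end{proposition}

\begin{proof}
The difference is $\pa_J$-closed and orthogonal to $\cH_\varphi,$ so it lies in
$B_J$ by \eqref{Hodge}. Multiplication by $\Omega$ or by $\pa\pa_J\varphi$
preserves $B$ and $B_J.$ Moreover, for $u\in L^2,$
\begin{equation*}
\pa\pa_J\varphi\wedge u=
\begin{cases}
\pa(\pa_J\varphi\wedge u)\in B&\text{if }\pa u=0,\\
-\pa_J(\pa\varphi\wedge u)\in B_J&\text{if }\pa_Ju=0,
\end{cases}
\end{equation*}
because $d\varphi$ is bounded. Therefore
\begin{equation}
\omega_\varphi^l\wedge s_\varphi-\Omega^l\wedge s\in B\cap B_J
\text{ for all }l\ge0.
\label{sameclass}\end{equation}
For $l=k+1$ this shows that the harmonic form
$\omega_\varphi^{k+1}\wedge s_\varphi$ lies in $B.$ So it vanishes and
$s_\varphi$ is primitive.

By \eqref{Leibniz}, $\int\{u,v\}$ descends to a pairing of $\ker\pa/B$ with
$\ker\pa_J/B_J$ in complementary degrees. By \eqref{HR},
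$\mu_\varphi(M)=\frac{\eps_j}{k!}\int\{s_\varphi,\omega_\varphi^k\wedge
s_\varphi\},$ and \eqref{mass} follows from \eqref{sameclass} with $l=0$ and
$l=k.$
\end{proof}

\subsection{Monotonicity}

The total mass of $\mu_\varphi$ is fixed, but this does not say where the mass
goes. The next result does.

\begin{proposition}\label{Monotone}
If $\varphi$ is admissible and bounded then
\begin{equation}
\int_M\varphi\,d\mu_\varphi\le\int_M\varphi\,d\mu_0.
\label{monotone}\end{equation}
Moreover, if $H$ is the endomorphism \eqref{defH} for $\eta=\pa\pa_J\varphi$ and
$\omega=\omega_\varphi,$ then
\begin{equation}
(Hs_\varphi,s_\varphi)_\varphi=0.
\label{balance}\end{equation}
\end{proposition}

\begin{proof}
The functions $\tau\varphi,$ $0\le\tau\le1,$ are admissible. By \eqref{weights}
the corresponding inner products depend smoothly on $\tau$ in operator norm. So
do the orthogonal projections onto the fixed subspace $B,$ and hence
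$s_{\tau\varphi}$ is a smooth curve in $L^2.$ We show that
$m(\tau)=\int\varphi\,d\mu_{\tau\varphi}$ has non-positive derivative.

Fix $\tau$ and take all inner products and operators, including $H=H_\eta,$ with
respect to $\omega_{\tau\varphi}.$ Write $z=s_{\tau\varphi},$ let $\dot z$ be
its derivative in $\tau,$ and put $u=\varphi z.$ Differentiating the condition
that $z$ be orthogonal to $B$ gives $\dot z+Hz\perp B.$ Also
$\dot z\in B\cap B_J$ by Proposition~\ref{Invariance}. Hence
$\dot z=-\Pi\Pi_JHz$ and
\begin{equation}
m'(\tau)=(Hz,u)+2\Re(\dot z,u)=\Re\big(Hz,(1-2\Pi\Pi_J)u\big).
\label{derivative}\end{equation}

Both $z$ and $u$ are primitive, and $\eta\wedge z=\pa\pa_Ju.$ So by \eqref{KI}
\begin{equation*}
Hz=\Lambda\pa\pa_Ju=\pa\pa^*u-\pa_J^*\pa_Ju.
\end{equation*}
Since $\varphi$ and $d\varphi$ are bounded, $u\in\Dom\square^{1/2}.$ Integrating
by parts against $v\in C_c^\infty$ and using \eqref{difference} we obtain
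\begin{equation}
(Hz,v)=\big((\Pi+\Pi_J-1)\square^{1/2}u,\square^{1/2}v\big).
\label{weak}\end{equation}
As $Hz\in L^2,$ this extends to all $v\in\Dom\square^{1/2}.$ Taking $v=z$ at
$\tau=1$ gives \eqref{balance}.

Now take $v=(1-2\Pi\Pi_J)u.$ For commuting projections
\begin{equation*}
(1-2\Pi\Pi_J)(\Pi+\Pi_J-1)=-(\Pi+\Pi_J-1)^2,
\end{equation*}
as one sees on the four joint eigenspaces. Thus \eqref{derivative} and
\eqref{weak} yield
\begin{equation*}
m'(\tau)=-\big\|(\Pi+\Pi_J-1)\square^{1/2}u\big\|^2\le0.\qedhere
\end{equation*}
\end{proof}

\section{Plurisubharmonic functions}\label{Psh}

\subsection{Heat flow}

Since $M$ is Ricci flat, its volume is doubling and its heat kernel $p_t$ has
total mass one. With $d=d(x,y)$ it satisfies \cite{LY}, \cite{Grigoryan}
\begin{equation}
\begin{gathered}
p_t(x,y)\ge\frac{c\,e^{-Cd^2/t}}{\Vol B(x,\sqrt t)},\\
p_t+t\,|\pa_tp_t|+\sqrt t\,|\nabla_xp_t|\le
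\frac{C\,e^{-cd^2/t}}{\Vol B(x,\sqrt t)}.
\end{gathered}
\label{Gauss}\end{equation}
On $\Lambda^2E$ the Hodge Laplacian is $\nabla^*\nabla,$ because the
Weitzenb\"ock term on $(2,0)$-forms involves only the Ricci tensor. Its heat
semigroup is then an average of parallel transports along Brownian paths
\cite{DT}. So it preserves the cone of non-negative forms, and
$|e^{t\Delta}T|\le e^{t\Delta}|T|.$

The following is a quaternionic version of the smoothing theorem of \cite{NT}.
It is the only place where irreducibility is used.

\begin{proposition}\label{Heat}
Let $\psi\ge0$ be continuous, q-psh and non-constant, and suppose that it
satisfies \eqref{coarse}. Put $\psi_t=e^{t\Delta}\psi$ and
$\eta_t=\pa\pa_J\psi_t.$ Then for $t>0$:
\begin{itemize}
\item[i)] $|\psi_t-\psi|\le C(1+t^{1/2}),$ $|d\psi_t|\le C(1+t^{-1/2})$ and
$\liminf_\infty\psi_t\ge\liminf_\infty\psi;$
\item[ii)] $0<\eta_t\le C(t^{-1}+t^{-1/2})\,\Omega;$
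\item[iii)] $\eta_t(x)\ge c\,V(\rho)^{-1}\Omega$ if $\rho=1+r(x)$ and
$\rho^2\le t-1\le2\rho^2.$
\end{itemize}
\end{proposition}

\begin{proof}
Integrate $\psi(y)-\psi(x)$ against the kernels in \eqref{Gauss}. This gives the
two bounds in i), and also $|\Delta\psi_t|\le C(t^{-1}+t^{-1/2}).$ The last
assertion of i) holds since $\psi\ge0$ and the mass which $p_t(x,\cdot)$ gives
to a fixed compact set tends to zero as $x\to\infty.$

Next we show that $\eta_t\ge0.$ Write $D=\pa\pa_J,$ let $T\ge0$ be smooth and
compactly supported, and put $T_t=e^{t\Delta}T\ge0.$ Then
$D^*T_t=e^{t\Delta}D^*T,$ and both this function and $T_t$ have Gaussian decay.
By \cite[Theorem 6.33]{CC} there are cut-off functions $\chi_R,$ equal to $1$ on
$B(o,R)$ and supported in $B(o,2R),$ with
$R|d\chi_R|+R^2|\Delta\chi_R|\le C.$ Bochner's formula gives
$\|\nabla^2\chi_R\|=\|\Delta\chi_R\|.$ Since $\psi$ is non-negative and
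subharmonic, Caccioppoli's inequality shows that the $L^2$ norm of $d\psi$ on
$B(o,2R)$ grows at most polynomially. Hence so does the $L^2$ norm of
$D(\chi_R\psi)-\chi_RD\psi,$ a form which vanishes on $B(o,R).$ It follows that
\begin{equation*}
(\eta_t,T)=(\psi,D^*T_t)=\lim_{R\to\infty}\big(D(\chi_R\psi),T_t\big)
=\lim_{R\to\infty}(D\psi,\chi_RT_t)\ge0.
\end{equation*}
So $\eta_t\ge0,$ and the upper bound in ii) follows from the bound on its trace.

Strict positivity follows by Hamilton's argument \cite{Hamilton}. Regard
$\eta_t$ as a symmetric tensor invariant under $I,$ $J,$ $K;$ it solves
$\pa_t\eta=\Delta\eta.$ The sum of its $l$ lowest eigenvalues is a non-negative
supersolution of the heat equation in the barrier sense, as one sees by
extending the eigenvectors by radial parallel transport. By the strong maximum
principle the nullity of $\eta_t$ is therefore independent of $x$ and
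non-increasing in $t.$

Suppose the nullity is positive at some time. Then it is a positive constant on
an interval $(0,t_1),$ and there the null spaces form a smooth quaternionic
subbundle. If $X$ is a local section of it then
$(\nabla\eta)(X,\cdot)=-\eta(\nabla X,\cdot),$ so
\begin{equation*}
0=(\pa_t-\Delta)\big(\eta(X,X)\big)=2\sum_c\eta(\nabla_{e_c}X,\nabla_{e_c}X).
\end{equation*}
The subbundle is thus parallel, and by irreducibility it is $TM.$ Then $\psi_t$
is harmonic and non-negative for $t<t_1,$ hence constant \cite{Yau}. Letting
$t\to0$ shows that $\psi$ is constant, contrary to assumption.

Finally let $\lambda(x,t)>0$ be the lowest eigenvalue. Comparison with the
Dirichlet heat kernels of an exhaustion gives
\begin{equation*}
\lambda(x,t)\ge\int_{B(o,1)}p_{t-1}(x,y)\lambda(y,1)\,dv(y),
\end{equation*}
and iii) follows from the lower bound in \eqref{Gauss} and volume doubling.
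\end{proof}

\subsection{Busemann function}

For $R>r(x)$ the quantity $R-d(x,\pa B(o,R))$ is non-increasing in $R,$ lies
between $-r(x)$ and $r(x),$ and equals $r(x)$ on rays from $o.$ So $b$ is a
well-defined $1$-Lipschitz function, unbounded above, with $b\le r.$

\begin{lemma}\label{Busemann}
The function $b_+=\max(b,0)$ is q-psh.
\end{lemma}

\begin{proof}
The Bianchi identity on the K\"ahler manifold $(M,I)$ gives
\begin{equation*}
\operatorname{Rm}(X,v,v,X)+\operatorname{Rm}(IX,v,v,IX)
=\operatorname{Rm}(X,IX,Iv,v).
\end{equation*}
The right side changes sign when $X$ is replaced by $JX,$ because the curvature
is $J$-invariant in its first two arguments. So
$\operatorname{Rm}(\cdot,v,v,\cdot)$ has zero trace on every quaternionic line.

Let $\delta=d(\cdot,\pa B(o,R)).$ Along a minimizing geodesic from
$x\in B(o,R)$ to the boundary consider the variation fields
$(1-\tau/\delta(x))X(\tau)$ with $X$ parallel. Parallel transport preserves
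quaternionic lines. So the second variation formula gives a smooth function
which touches $\delta$ from above at $x$ and whose Hessian has trace at most
$4/\delta(x)$ on each such line.

Now $f_R=\max(R-\delta,0)$ is locally semiconvex in $B(o,R).$ The singular part
of its distributional Hessian is therefore non-negative, and the absolutely
continuous part is controlled by these barriers. Hence
$\pa\pa_Jf_R\ge-C\delta^{-1}\Omega$ as distributions. As $R\to\infty$ we have
$f_R\to b_+$ and $\delta\to\infty$ locally uniformly, which proves the lemma.
\end{proof}

\section{Forms below the middle degree}\label{Below}

In the next two propositions $W$ is any hyperholomorphic bundle and
$s\in\cH_0$ is a primitive section of $\Lambda^jE\otimes W$ with $j<n.$ We put
\begin{equation*}
k=n-j\ge1,\qquad e=\lfloor j/2\rfloor.
\end{equation*}

\begin{proposition}\label{Well}
If $s\ne0$ and $\psi$ is as in Theorem~\ref{Inequality} then
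\begin{equation*}
\liminf_{x\to\infty}\psi(x)\,\|s\|^2\le\frac{k+e}k\int_M\psi\,|s|^2\,dv
\le\frac{n+1}2\int_M\psi\,|s|^2\,dv.
\end{equation*}
\end{proposition}

\begin{proof}
The second inequality holds because $e\le(n-k)/2.$ For the first we may assume
that $\|s\|=1,$ that the integral is finite, that $\psi$ is not constant and
that $\liminf\psi>0.$ Fix $0<A<\liminf\psi$ and $\tau>0,$ and let $f=\psi_\tau.$
By Proposition~\ref{Heat}, $f\ge0,$ the forms $df$ and $\pa\pa_Jf>0$ are
bounded, and $f\ge A$ outside a compact set $S.$

Choose a smooth, concave, non-decreasing function $\chi$ with $\chi(y)=y$ for
$y\le1$ and $\chi$ constant for $y\ge2.$ For large $t$ set
\begin{equation*}
\varphi=t\,f_t,\qquad f_t=t^2\chi(f/t^2).
\end{equation*}
Then
\begin{equation*}
\pa\pa_J\varphi=t\chi'\,\pa\pa_Jf+t^{-1}\chi''\,\pa f\wedge\pa_Jf.
\end{equation*}
The eigenvalues $\lambda_i$ of this form are at least $-C/t$ everywhere and at
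least $ct$ on $S.$ So $\varphi$ is bounded and admissible, and $\mu_\varphi$ is
a probability measure by Proposition~\ref{Invariance}.

The eigenvalues of $\pa\pa_J\varphi$ with respect to $\omega_\varphi$ are
$\nu_i=\lambda_i/(1+\lambda_i).$ As $t\to\infty$ they tend to $1$ uniformly on
$S,$ and they lie in $[-o(1),1]$ everywhere. A monomial of degree $j$ has
$\sum(1-N_i)=k$ and has at most $e$ indices with $N_i=2.$ Hence the endomorphism
\eqref{defH} satisfies
\begin{equation*}
H\ge k-o(1)\text{ on }S,\qquad H\ge-e-o(1)\text{ on }M.
\end{equation*}
Inserting this in \eqref{balance} gives
\begin{equation*}
\mu_\varphi(M\setminus S)\ge\frac k{k+e}-o(1).
\end{equation*}

On the other hand $0\le f_t\le f,$ and $f_t\ge A$ outside $S$ once $t^2\ge A.$
So \eqref{monotone} gives
\begin{equation*}
A\,\mu_\varphi(M\setminus S)\le\int_Mf_t\,d\mu_\varphi
\le\int_Mf_t\,d\mu_0\le\int_M\psi_\tau\,d\mu_0.
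\end{equation*}
Let $t\to\infty,$ and then $\tau\to0,$ using Proposition~\ref{Heat} i) and
dominated convergence. Finally let $A$ increase to $\liminf\psi.$
\end{proof}

For a form which decays quickly the invariance of the norm is already enough.

\begin{proposition}\label{Fast}
If $\int_MV(1+r)^e\,|s|^2\,dv<\infty$ then $s=0.$
\end{proposition}

\begin{proof}
Apply Proposition~\ref{Heat} to $\psi=b_+,$ as Lemma~\ref{Busemann} allows, and
put
\begin{equation*}
\eta=\int_1^\infty\eta_t\,\frac{dt}t.
\end{equation*}
By ii) the integral converges uniformly on $M.$ By ii) and iii) the extreme
eigenvalues of $\eta$ satisfy
\begin{equation}
c\,V(1+r)^{-1}\le\lambda_{\min}\le\lambda_{\max}\le C.
\label{pinch}\end{equation}

Let $\sigma=\Omega^k\wedge s/k!,$ whose pointwise norm is a constant multiple of
$|s|.$ For admissible $\varphi,$ the identity \eqref{mass} and the
Cauchy--Schwarz inequality give
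$\|s\|^2\le\|s_\varphi\|_\varphi\|\sigma\|_\varphi=\|s\|\,\|\sigma\|_\varphi.$
Take $\varphi=\tau\int_1^T\psi_t\,dt/t$ and let $T\to\infty.$ This yields
\begin{equation}
\|s\|\le\|\sigma\|_{\Omega+\tau\eta}\text{ for all }\tau>0.
\label{lower}\end{equation}

A monomial of degree $2n-j$ has $\sum(1-N_i)=-k$ and has at most $e$ indices
with $N_i=0.$ So by \eqref{weights}
\begin{equation*}
\|\sigma\|^2_{\Omega+\tau\eta}\le\int_M
\Big(\frac{\lambda_{\max}}{\lambda_{\min}}\Big)^e
(1+\tau\lambda_{\min})^{-k}\,|\sigma|^2\,dv.
\end{equation*}
By \eqref{pinch} and dominated convergence the right side tends to zero as
$\tau\to\infty,$ and \eqref{lower} shows that $s=0.$
\end{proof}

It remains to pass to ordinary differential forms.

\begin{lemma}\label{Reduction}
Let $\alpha$ be an $L^2$ harmonic form of degree $q$ or $4n-q,$ with $q\le2n.$
Then pointwise
\begin{equation*}
|\alpha|^2=|\alpha_0|^2+\sum_a|s_a|^2,
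\end{equation*}
where the $s_a\in\cH_0$ are finitely many primitive forms with values in
hyperholomorphic bundles, of degrees $j_a<n$ with $j_a\le q/2,$ and where
$\alpha_0=0$ unless $q=2n.$ If the $s_a$ vanish for every choice of the triple
$I,$ $J,$ $K$ then $\alpha$ is of middle type.
\end{lemma}

\begin{proof}
Using the Hodge star we may assume that $\alpha$ has degree $q.$ Its components
of type $(p,p')$ for $I$ are harmonic and pointwise orthogonal. After
conjugating a component if necessary we have $p\le p',$ so $p\le q/2\le n.$
Regard it as a section of $\Lambda^pE\otimes W$ with $W=\Lambda^{0,p'}_I.$ Then
$\pa$ is the usual operator and $\square$ is half the Hodge Laplacian, so the
component lies in $\cH_0.$

The terms $\Omega^l\wedge s$ of its Lefschetz decomposition are pointwise
orthogonal. Each $s$ is primitive and harmonic of degree $p-2l,$ and
$|\Omega^l\wedge s|$ is a constant multiple of $|s|.$ The degree $p-2l$ is less
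than $n$ except when $p=p'=n$ and $l=0.$ That term is $\alpha_0,$ and the others
give the $s_a$ after rescaling.

If all $s_a$ vanish then $\alpha$ has type $(n,n)$ for $I$ and is annihilated by
the adjoint of $\Omega\wedge.$ As the triple is rotated the forms $\Omega$ span
the same complex space as the three K\"ahler forms, which gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Bounded}, \ref{Inequality} and \ref{Decay}]
Theorem~\ref{Inequality} follows by summing Proposition~\ref{Well} over the
$s_a.$ The hypotheses of the other two theorems do not depend on the triple $I,$
$J,$ $K,$ so it suffices to show that each $s=s_a$ vanishes.

Let $\varrho$ be the function in Theorem~\ref{Bounded}. Choose $\chi$ smooth,
convex and non-decreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi(0)=1.$ For
small $\delta>0$ the function $\psi=\chi(\varrho/\delta)$ vanishes near the
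exceptional compact set, so it is q-psh on $M.$ It takes values in $[0,1]$ and
tends to $1$ at infinity. Proposition~\ref{Well} gives
\begin{equation*}
\|s\|^2\le\frac{n+1}2\int_{\{\varrho>-\delta\}}|s|^2\,dv,
\end{equation*}
and the right side tends to zero with $\delta.$

Case i) of Theorem~\ref{Decay} is Proposition~\ref{Fast}, since
$\lfloor j_a/2\rfloor\le\lfloor q/4\rfloor.$ In case ii), if $s\ne0$ then
Proposition~\ref{Well} with $\psi=b_+\le r$ has an infinite left side and a
finite right side.
\end{proof}

\section{Relation to twistor geometry}

\subsection{Multiplets}\label{Multiplets}

Recall from \cite{HKLR} that there is a parallel isometry
$T^*M\otimes\CC\cong E\otimes\CC^2$ under which the $(1,0)$-forms of the complex
structure $[h]$ correspond to $E\otimes h.$ For a quaternionic line $\ell$ it
restricts to $\ell^*\otimes\CC\cong E_\ell\otimes\CC^2,$ with $E_\ell$ of rank
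two. Write $d_\ell$ for the restriction of a differential to $\ell.$

A single holomorphic function $F$ gives the plurisubharmonic function
$\log(1+|F|^2),$ which is unbounded when $F$ is. Averaging over the twistor
sphere gains enough to replace the logarithm by a negative power.

\begin{proposition}\label{Kato}
Let $F$ be a vector of multiplets of the same degree $m,$ and set
\begin{equation*}
Q(x)=\int_{S^3}|F(x,h)|^2\,dh,
\end{equation*}
where $dh$ is the invariant probability measure. Then for every quaternionic
line $\ell$
\begin{equation}
\tr_\ell\nabla^2Q\ge0,\qquad
|d_\ell Q|^2\le\frac m{m+1}\,Q\,\tr_\ell\nabla^2Q.
\label{kato}\end{equation}
Consequently $-(1+Q)^{-1/m}$ is q-psh.
\end{proposition}

\begin{proof}
The line $\ell$ is a complex subspace for each $[h]$ and $F(\cdot,h)$ is
holomorphic, so $\tr_\ell\nabla^2F(\cdot,h)=0.$ Therefore
\begin{equation}
\tr_\ell\nabla^2Q=2\int_{S^3}|d_\ell F|^2\,dh.
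\label{traceQ}\end{equation}
At the given point $d_\ell F(\cdot,h)=G(h)\otimes h.$ Here $G$ is holomorphic on
$\CC^2\setminus0$ and homogeneous of degree $m-1,$ so it is a polynomial.

Let $X\in\ell$ be a unit vector. A covector $\theta$ of type $(1,0)$ for any of
the complex structures satisfies $|\theta(X)|^2\le\frac12|\theta|^2.$ So
evaluation on $X$ is a bilinear form on $E_\ell\times\CC^2$ of norm at most
$2^{-1/2}.$ It follows that
\begin{equation*}
XF(h)=h_1G_1(h)+h_2G_2(h),\qquad|G_1|^2+|G_2|^2\le\tfrac12|G|^2,
\end{equation*}
with $G_1,$ $G_2$ homogeneous polynomials of degree $m-1.$

Consider the Fock norm, in which the monomials are orthogonal and
$\|h_1^{a_1}h_2^{a_2}\|^2=a_1!\,a_2!.$ In this norm multiplication by $h_i$ is
adjoint to $\pa/\pa h_i.$ By Euler's identity the map
$(G_1,G_2)\mapsto h_1G_1+h_2G_2$ then has norm $\sqrt m.$ In degree $l$ the
squared Fock norm is $(l+1)!$ times the squared norm in $L^2(S^3).$ Hence
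\begin{equation*}
\int_{S^3}|XF|^2\,dh\le\frac m{2(m+1)}\int_{S^3}|d_\ell F|^2\,dh.
\end{equation*}
Since $|XQ|^2\le4Q\int|XF|^2\,dh,$ this and \eqref{traceQ} prove \eqref{kato}.
Finally, for $\varrho=-(1+Q)^{-1/m},$
\begin{equation*}
\tr_\ell\nabla^2\varrho=\frac{(1+Q)^{-1-1/m}}m
\Big(\tr_\ell\nabla^2Q-\frac{m+1}m\,\frac{|d_\ell Q|^2}{1+Q}\Big)\ge0.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Twistor}]
Replacing the $F_a$ by powers, we may assume that they have a common degree $m;$
the sum $\sum|F_a|$ remains proper. All norms on the polynomials of degree $m$
are equivalent, so $Q\to\infty$ at infinity. By Proposition~\ref{Kato} the
function $-(1+Q)^{-1/m}$ satisfies the hypotheses of Theorem~\ref{Bounded}.
\end{proof}

\subsection{Moment maps and quotients}

The three moment maps of a tri-Hamiltonian Killing field combine to a
holomorphic section of $\cO(2)$ on the twistor space \cite{HKLR}. So
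Theorem~\ref{Twistor} has the following special case, in which no bound on the
Killing fields is required.

\begin{corollary}
If $M$ carries an isometric tri-Hamiltonian action of a Lie group whose
hyperk\"ahler moment map is proper, then every $L^2$ harmonic form on $M$ is of
middle type.
\end{corollary}

This covers the irreducible members of Goto's family of toric manifolds of
infinite topological type \cite{Goto}. Multiplets of higher degree allow us to
treat quotients with no residual symmetry.

\begin{corollary}
Let $G\subset\operatorname{Sp}(N)$ be compact, with homogeneous moment map
$\Phi$ on $\HH^N.$ Let $\zeta$ be a central value such that $G$ acts freely on
$\Phi^{-1}(\zeta).$ If $M=\Phi^{-1}(\zeta)/G$ is connected, non-compact and
irreducible, then every $L^2$ harmonic form on $M$ is of middle type.
\end{corollary}

\begin{proof}
The quotient is complete since $G$ is compact. Write
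$(\HH^N)^*\otimes\CC=E_0\otimes\CC^2$ and define $z(x,h)\in E_0^*$ by
$z(x,h)(\theta)=(\theta\otimes h)(x).$ This is linear in $h.$ For $h\ne0$ it is
a $G$-equivariant isomorphism in $x,$ complex linear for the structure $[h].$
Let $P_a$ be homogeneous generators, of positive degree, of the $G$-invariant
polynomials on $E_0^*.$ Then the functions $P_a(z(x,h))$ descend to multiplets
on $M.$

Suppose these were bounded along a sequence $x_i\to\infty$ in
$\Phi^{-1}(\zeta).$ A limit point $x$ of $x_i/|x_i|$ would satisfy $\Phi(x)=0$
and $P_a(z(x,h))=0$ for all $a$ and $h.$ By the theorem of Kempf and Ness
\cite{KN}, a zero of the real moment map has a closed orbit under the
complexified group. As $x\ne0,$ some invariant polynomial then separates it from
the origin, a contradiction. So $\sum|P_a(z)|$ is proper on $M$ and
Theorem~\ref{Twistor} applies.
\end{proof}

Hitchin's treatment of such quotients \cite{Hitchin} takes the complex part of
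$\zeta$ to be zero, which produces the rotating Killing field needed for
\eqref{linear}.

\subsection{The hypotheses}

Irreducibility cannot be omitted from any of the four theorems. The product of a
K3 surface with the Eguchi--Hanson space has a circle action with proper moment
map, and a Busemann function tending to infinity. It also carries a harmonic
$2$-form of size $O(r^{-4})$ while $V(R)$ grows like $R^4.$

Nor is Theorem~\ref{Twistor} a statement about rapidly decaying forms in
disguise. The Taub--NUT space has a proper moment map and cubic volume growth,
and its $L^2$ harmonic $2$-form has size comparable to $r^{-2}$ \cite{Hitchin}.
So under the hypothesis of that theorem an $L^2$ harmonic form need not even
have a finite first moment.

\end{document}
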